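# The Yang–Mills problem on all projective modules over quantum Heisenberg manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Yang–Mills minimization problem on every finitely generated projective module over every quantum Heisenberg manifold. The minimum is always attained, we compute it, and the moduli space of minimizers is an explicit finite disjoint union of products of symmetric powers of the 2-torus. We classify the critical points with commuting curvature components and show that all other critical points are unstable. When a deformation parameter is irrational, such other critical points exist on every module.

## 1. Introduction

### Setting

Fix an integer $c\ge1$ and real numbers $\mu,\nu$, into which Planck's constant is absorbed. Put $\theta=(2\mu,2\nu)$, $z=(x,y)$ and $e(t)=e^{2\pi it}$. Let $\mathcal D$ be the space of smooth functions $\Phi(z,p)$ on $\mathbb R^2\times\mathbb Z$, finitely supported in $p$, such that
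$$\Phi(x+1,y,p)=e(cp(y-p\nu))\Phi(x,y,p),\qquad \Phi(x,y+1,p)=\Phi(x,y,p).$$
Its product, involution and trace are
$$(\Phi\Psi)(z,p)=\sum_q\Phi(z,q)\Psi(z-q\theta,p-q),\quad \Phi^*(z,p)=\overline{\Phi(z-p\theta,-p)},\quad \tau(\Phi)=\int_{\mathbb T^2}\Phi(z,0)\,dz.$$
The quantum Heisenberg manifold $\bar D=D^c_{\mu\nu}$ is its $C^*$-completion [R2, Ab]. The Heisenberg group acts on $\bar D$ and preserves the faithful trace $\tau$. Its Lie algebra has a basis $X,Y,Z$ with $[X,Y]=cZ$ and $Z$ central, acting by
$$\delta_X=-\partial_y+2\pi icp(x-p\mu),\qquad \delta_Y=-\partial_x,\qquad \delta_Z=2\pi ip.$$
Let $D$ be the Fréchet algebra of smooth vectors. It contains $\mathcal D$ as a dense subalgebra.

A *module* means a nonzero Hermitian module $\Xi=QD^j$, where $Q\in M_j(D)$ is a projection. Unitary isomorphism classes of modules correspond to isomorphism classes of nonzero finitely generated projective $\bar D$-modules. We also write $\tau$ for the unnormalized trace on $\operatorname{End}\Xi$. Put $\dim\Xi=\tau(1_\Xi)$, $(S,T)=\tau(S^*T)$ and $\|T\|_2^2=(T,T)$.

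All connections are compatible with the Hermitian metric. For a connection $\nabla$ with curvature $\Theta$, set
$$B_1=\Theta(Y,Z),\quad B_2=\Theta(Z,X),\quad B_3=\Theta(X,Y),\qquad \mathrm{YM}(\nabla)=\sum_i\|B_i\|_2^2 .$$
The *moduli space* $\mathfrak M(\Xi)$ is the set of minimizers of YM, in the $C^\infty$ topology, modulo the unitary group of $\operatorname{End}\Xi$.

### Previous results

For noncommutative 2-tori, Connes and Rieffel [CR] proved that the minimizers have constant curvature and that the moduli spaces are symmetric powers of $\mathbb T^2$. Rieffel [R3] proved that every critical point is a direct sum of minimizers.

For $D^c_{\mu\nu}$, work has centred on Abadie's module $\Xi_{\rm Ab}$, of dimension $2\mu$ for $\mu>0$.

* Kang [Ka] described the critical points on $\Xi_{\rm Ab}$ that differ from a particular Grassmann connection by multiplication operators.
* Lee [Le] constructed a constant curvature connection $\nabla^0$ on $\Xi_{\rm Ab}$, proved that it is a minimizer, and showed that the moduli space is nontrivial.
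* Kang, Luef and Packer [KLP] characterized the critical points of constant curvature on $\Xi_{\rm Ab}$ and gave further examples. They also studied certain submodules and tensor products.

Abadie [Ab] computed $K_0(\bar D)\cong\mathbb Z^3\oplus\mathbb Z/c$, and Gabriel [Ga] computed its pairings with cyclic cohomology. To my knowledge, the existence of minimizers on general modules was open, as were the determination of the moduli spaces and the analogue of Rieffel's theorem.

### New results

The numbers $a_\Xi=\tau(\Theta(Y,Z))/2\pi i$ and $b_\Xi=\tau(\Theta(X,Z))/2\pi i$ do not depend on the connection (§2). Put
$$\operatorname{ch}\Xi=(a_\Xi,\ b_\Xi,\ \dim\Xi-2\mu a_\Xi-2\nu b_\Xi).$$
For $v=(a,b,r)$ put $d(v)=r+2\mu a+2\nu b$. Call $v$ *admissible* if it is a primitive vector of $\mathbb Z^3$ and $d(v)>0$.

In §4 we show that modules are classified by triples $(v,n,m)$, where $v$ is admissible, $n\ge1$ is an integer, $m\in\mathbb Z/c$, and $\operatorname{ch}\Xi=nv$. Every triple occurs. The label $m$ is measured relative to a basic module $M_v$ chosen in §3.

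Write each rational number $s$ in lowest terms as $p_s/q_s$, with $q_s>0$.

**Theorem A.** *Let $c,\mu,\nu$ be arbitrary. Let $\Xi$ be a module with invariants $(v,n,m)$, where $v=(a,b,r)$, and put $d=d(v)$.*

1. *YM attains its minimum on $\Xi$, and the minimum is $4\pi^2n(a^2+b^2)/d$. The minimizers are exactly the connections with*
$$\Theta(X,Y)=0,\qquad \Theta(Y,Z)=2\pi ia/d,\qquad \Theta(X,Z)=2\pi ib/d. \tag{1}$$
2. *There is a homeomorphism*
$$\mathfrak M(\Xi)\cong\coprod_{(n_s)}\ \prod_{s}\operatorname{Sym}^{n_s}(\mathbb T^2). \tag{2}$$
*The union runs over the finitely many families of nonnegative integers $(n_s)_{s\in\mathbb Q\cap[0,c)}$ with $\sum n_sq_s=n$ and $\sum n_sp_s\equiv m\pmod c$.*

For $n=1$ the moduli space is $\mathbb T^2$. For $c=1$ and $n=2$ it is $\operatorname{Sym}^2(\mathbb T^2)\sqcup\mathbb T^2$.

Call a connection *split* if it is a finite orthogonal direct sum of minimizers on submodules.

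**Theorem B.** *Split connections are critical. For a critical point, the following are equivalent:*

1. *it is split;*
2. *$\Theta(X,Y)=0$;*
3. *some two of $B_1,B_2,B_3$ commute.*

*At a non-split critical point the Hessian has a negative direction, so every local minimizer is split.*

*The gauge classes of split connections on $\Xi$ are in bijection with $\coprod\mathfrak M(\Xi_1)\times\dots\times\mathfrak M(\Xi_l)$. The union runs over the unordered decompositions $[\Xi]=\sum[\Xi_i]$ in $K_0(\bar D)$ into classes of positive dimension with distinct admissible vectors.*

**Theorem C.** *Non-split critical points exist on every module with $n\ge2$. If $(\mu,\nu)\notin\mathbb Q^2$, then every module has non-split critical points of arbitrarily large energy.*

Thus the analogue of Rieffel's theorem fails. We do not classify the non-split critical points. For the module in Kang's theorem we obtain the following.

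**Corollary D.** *On $\Xi_{\rm Ab}$ the minimum is $2\pi^2/\mu$ and the moduli space is $\mathbb T^2$. Up to gauge equivalence, Kang's critical points (defined for $0<\mu<1/4$) are exactly the global minimizers. If $\mu$ or $\nu$ is irrational, there are infinitely many further gauge classes of critical points in which no two curvature components commute.*

The reduction to flat connections through an equivalence bimodule follows the strategy of [CR]. The test variation in §6 is taken from Stern [St], who used it on 3-manifolds of nonnegative Ricci curvature.

## 2. Preliminaries

The letter $W$ ranges over $X,Y,Z$, which we also number $1,2,3$. Given connections $\nabla,\nabla'$ on $\Xi,\Xi'$ and $T\in\operatorname{Hom}(\Xi,\Xi')$, put $\mathsf D_WT=\nabla'_WT-T\nabla_W$. Call $T$ *parallel* if all $\mathsf D_WT$ vanish. One has $\tau([\nabla_W,T])=0$ for $T\in\operatorname{End}\Xi$ [CR, Lemma 2.2], so each $\mathsf D_W$ is skew-symmetric.

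Any other connection on $\Xi$ is $\nabla+\alpha$, with $\alpha_1,\alpha_2,\alpha_3$ skew-adjoint. Its curvature is $B+\operatorname{curl}\alpha+\alpha\times\alpha$, where
$$\begin{aligned}\operatorname{curl}\alpha&=(\mathsf D_2\alpha_3-\mathsf D_3\alpha_2,\ \ \mathsf D_3\alpha_1-\mathsf D_1\alpha_3,\ \ \mathsf D_1\alpha_2-\mathsf D_2\alpha_1-c\alpha_3),\\ \alpha\times\alpha&=([\alpha_2,\alpha_3],\ [\alpha_3,\alpha_1],\ [\alpha_1,\alpha_2]).\end{aligned}\tag{3}$$
Hence $\tau(B_1)$ and $\tau(B_2)$ are independent of $\nabla$, and ch defines a homomorphism $K_0(\bar D)\to\mathbb R^3$. Projecting $B_1$ and $B_2$ orthogonally onto the scalars gives
$$\mathrm{YM}(\nabla)=\frac{4\pi^2(a_\Xi^2+b_\Xi^2)}{\dim\Xi}+\Big\|B_1-\frac{2\pi ia_\Xi}{\dim\Xi}\Big\|_2^2+\Big\|B_2+\frac{2\pi ib_\Xi}{\dim\Xi}\Big\|_2^2+\|B_3\|_2^2. \tag{4}$$

**Lemma 2.1.** *(a) The operators $\mathsf D_Z$ generate smooth one-parameter groups $\beta_t$ on the spaces $\operatorname{Hom}(\Xi,\Xi')$. These groups preserve products and adjoints, and they commute with $\mathsf D_W$ whenever $\mathsf D_Z$ does.*

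*(b) The parallel endomorphisms of a connection form a finite-dimensional $C^*$-algebra.*

*Proof.* Add a complementary module with any connection, so that $\nabla=\delta+C$ on a free module.

(a) Let $L_t$ be the flow of $\delta_Z$. Solve $\dot u_t=u_tL_t(C_Z)$, $u_0=1$, by the Dyson series, which converges in every $C^k$ norm. Then $u_t$ is unitary, and $U_t=u_tL_t$ is a smooth group with generator $\nabla_Z$. It satisfies $\langle U_t\xi,U_t\xi'\rangle=L_t\langle\xi,\xi'\rangle$.

If a continuous operator $S$ commutes with the generator, differentiating $U_tSU_{-t}$ shows that $S$ commutes with the group. In particular $U_t$ preserves $\Xi$. Put $\beta_t(T)=U'_tTU_{-t}$. The same differentiation proves the last assertion.

(b) A parallel $T$ satisfies $\delta_WT=-[C_W,T]$, so $\|\delta_WT\|_2\le \mathrm{const}\,\|T\|_2$. Consider the parallel elements with $\|T\|_2\le1$. The bound on $\delta_ZT$ makes their tails in $p$ uniformly small in $L^2$. For each fixed $p$, the other two bounds and Rellich's theorem give precompactness in $L^2$. This unit ball is therefore precompact, so the space is finite-dimensional. ∎

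## 3. The basic modules

**Proposition 3.1.** *Let $v=(a,b,r)$ be admissible and put $d=d(v)$. There is a full module $M=M_v$ of dimension $d$ with a connection $\nabla^v$ satisfying (1). The algebra $E=\operatorname{End}M$ has the following properties.*

* *(E1) The flow $\beta_t$ on $E$ has period $d$. Let $E_p$ be the eigenspace where $\mathsf D_Z=2\pi ip/d$.*
* *(E2) $E_0=C^\infty(\Sigma)$ for a torus $\Sigma=\mathbb R^2/\Lambda$ of area $d$. On $E_0$ we have $\mathsf D_X=-\partial_y$, $\mathsf D_Y=-\partial_x$ and $\tau=\int_\Sigma dz$.*
* *(E3) Each $E_p$ contains finitely many elements $u_l$ with $\sum u_lu_l^*=1$. The left $E_0$-module $E_1$ consists of the sections of a line bundle of degree $\pm c$. The right action on $E_1$ differs from the left action by a translation of $\Sigma$.*

*Proof.* We realize $\mathcal D$ as a commutant of a group, construct a second representation of that group, and obtain $M$ from the intertwiners.

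**Step 1: $\mathcal D$ as a commutant.** A *kernel* is a smooth matrix function $\xi(z)_{jl}$, with $j,l\in\mathbb Z$. It acts on functions on $\mathbb R^2\times\mathbb Z$ by matrix multiplication in the integer variable. Define
$$\begin{aligned}(T_1f)(z,j)&=e(-cj(y+j\nu))f(x+1,y,j),\\ (T_2f)(z,j)&=f(x,y+1,j),\\ (T_3f)(z,j)&=f(z+\theta,j-1).\end{aligned}$$
The map $\Phi\mapsto\big(\Phi(z+j\theta,j-l)\big)_{jl}$ identifies $\mathcal D$ with the $*$-algebra of kernels that have finitely many nonzero diagonals and commute with $T_1,T_2,T_3$. Let $N$ be multiplication by $j$. Then $\delta_W=[P_W,\cdot\,]$, where
$$P_X=-\partial_y+2\pi ic(xN+\mu N^2),\qquad P_Y=-\partial_x,\qquad P_Z=2\pi iN.$$

The operator $T_2$ commutes with $T_1$ and $T_3$, and $T_3T_1=e(c(y+\nu))T_1T_3$. Hence the operators
$$g=uT_1^{k_1}T_2^{k_2}T_3^{k_3},\qquad u\in C^\infty(\mathbb R^2,U(1)),\quad k\in\mathbb Z^3,$$
form a group $\mathcal G$. Define homomorphisms on $\mathbb Z^3$, and thus on $\mathcal G$, by
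$$\ell(k)=(k_1,k_2)+k_3\theta,\qquad \sigma(k)=rk_3-ak_1-bk_2.$$
Conjugation by $g$ translates functions of $z$ by $\ell(g)$. The map $\sigma$ is onto $\mathbb Z$, and
$$(a,b)\cdot\ell(k)=dk_3-\sigma(k). \tag{5}$$
A basis $k,k'$ of $\ker\sigma\subset\mathbb Z^3$ has cross product $\pm(-a,-b,r)$. Therefore
$$\det(\ell(k),\ell(k'))=(k\times k')\cdot(-2\mu,-2\nu,1)=\pm d.$$
So $\ell$ maps $\ker\sigma$ isomorphically onto a lattice $\Lambda$ of covolume $d$.

The operators $T_1$ and $T_2$ commute with every $P_W$. Conjugation by $T_3$ adds $-2\pi ic(x+\mu)$, $0$ and $-2\pi i$ to $P_X$, $P_Y$ and $P_Z$ respectively. It follows that $\omega_g(W):=gP_Wg^{-1}-P_W$ is an imaginary function of $z$ alone, and
$$\omega_{gh}=\omega_g+g\omega_hg^{-1},\qquad \omega_g(Z)=-2\pi ik_3,\qquad \partial_x\omega_g(X)-\partial_y\omega_g(Y)=c\,\omega_g(Z). \tag{6}$$
The last identity comes from conjugating $[P_X,P_Y]=cP_Z$.

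**Step 2: a representation of $\mathcal G_0=\{g:\sigma(g)=0\}$.** For $\lambda\in\mathbb R$, consider the following operators on $C^\infty(\mathbb R^2)$:
$$P^\lambda_X=-\partial_y+\frac{2\pi ic}{d}\Big(\lambda x-\frac{ax^2}2-bxy\Big),\quad P^\lambda_Y=-\partial_x,\quad P^\lambda_Z=\frac{2\pi i}{d}(\lambda-ax-by).$$
Their curvature $[P^\lambda_W,P^\lambda_{W'}]-P^\lambda_{[W,W']}$ is given by (1).

Let $g\in\mathcal G_0$ and put $t_gf=f(\cdot+\ell(g))$. By (5), $t_gP_Z^\lambda t_g^{-1}=P_Z^\lambda+\omega_g(Z)$. Together with (6), this shows that the two unitary connections
$$(t_gP^\lambda_Wt_g^{-1})_{W=X,Y}\qquad\text{and}\qquad(P^\lambda_W+\omega_g(W))_{W=X,Y}$$
on the trivial line bundle over $\mathbb R^2$ have equal curvature. They are therefore gauge equivalent. So some operator $\tilde g$, equal to $t_g$ times a unimodular function, satisfies
$$\tilde gP_W^\lambda\tilde g^{-1}=P_W^\lambda+\omega_g(W)\quad\text{for all }W. \tag{7}$$

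Choose $g_1,g_2\in\mathcal G_0$ lifting a basis of $\ker\sigma$, and choose $\tilde g_1,\tilde g_2$ as in (7). Write $g_1g_2=wg_2g_1$ and $\tilde g_1\tilde g_2=\tilde w\tilde g_2\tilde g_1$, where $w,\tilde w$ are unimodular functions. Both $\tilde g_1\tilde g_2$ and $w\tilde g_2\tilde g_1$ satisfy (7) for $g=g_1g_2$. Hence $\tilde w/w$ is constant.

Write $\ell(g_i)=(x_i,y_i)$. If $\tilde g_i$ satisfies (7) for $\lambda=0$, then $e(-c\lambda x_iy/d)\tilde g_i$ satisfies it for $\lambda$. This replacement multiplies $\tilde w$ by
$$e\big(c\lambda(x_1y_2-x_2y_1)/d\big)=e(\pm c\lambda).$$
Since $c\ne0$, we can fix $\lambda$ so that $\tilde w=w$. Then $ug_1^ig_2^j\mapsto u\tilde g_1^i\tilde g_2^j$ is a representation $g\mapsto\tilde g$ of $\mathcal G_0$ satisfying (7).

**Step 3: induction to $\mathcal G$.** Choose $h$ with $\sigma(h)=1$, so that $\mathcal G=\mathcal G_0\rtimes\langle h\rangle$. For $f=(f_j)_{j\in\mathbb Z}$ and $g\in\mathcal G_0$, define
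$$(h'f)_j=t_hf_{j-1},\qquad (g'f)_j=t_h^j\,\widetilde{(h^{-j}gh^j)}\,t_h^{-j}f_j,$$
$$(P'_Wf)_j=\big(t_h^jP^\lambda_Wt_h^{-j}-\omega_{h^j}(W)\big)f_j.$$
We have $h'g'h'^{-1}=(hgh^{-1})'$, so these formulas define a representation $g\mapsto g'$ of $\mathcal G$. It satisfies $u'=u$ for functions $u$, and $(g'f)(z,j)$ is a unimodular multiple of $f(z+\ell(g),j-\sigma(g))$.

Applying the first identity in (6) to $h\cdot h^{j-1}$ and to $gh^j=h^j(h^{-j}gh^j)$ gives
$$g'P'_Wg'^{-1}=P'_W+\omega_g(W)\qquad(g\in\mathcal G). \tag{8}$$
The other two identities in (6) show that $P'$ has curvature (1). By (5),
$$P'_Z=2\pi i(\lambda+N-ax-by)/d. \tag{9}$$

**Step 4: the module.** The two actions of $\mathbb Z^3$ on $\mathbb R^2\times\mathbb Z$ given by
$$(z,j)\mapsto(z-\ell(k),j+\sigma(k)),\qquad (z,l)\mapsto(z-\ell(k),l+k_3)$$
are free and proper, with compact quotients $\Sigma=\mathbb R^2/\Lambda$ and $\mathbb T^2$.

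Let $\mathcal M$ be the space of kernels $\xi$ such that $g'\xi=\xi g$ for all $g$ and the support of $\xi$ is compact modulo the combined action on $(z,j,l)$. Let $\mathcal E$ be the algebra of kernels that have finitely many nonzero diagonals and commute with all $g'$. By properness, each row and column of $\xi\in\mathcal M$ has finite support, locally uniformly in $z$. By cocompactness, $\mathcal M$ is then an $\mathcal E$–$\mathcal D$ bimodule with $\mathcal M^*\mathcal M\subset\mathcal D$ and $\mathcal M\mathcal M^*\subset\mathcal E$.

Let $\epsilon$ be the matrix unit at $(0,0)$ and let $g_k\in\mathcal G$ lift $k$. For real $\chi\in C_c^\infty(\mathbb R^2)$ put
$$\xi_\chi=\sum_{k\in\mathbb Z^3}g_k'\,\chi\epsilon\, g_k^{-1}\in\mathcal M.$$
The $k$th term has one entry, in position $(\sigma(k),k_3)$, of modulus $|\chi(z+\ell(k))|$. If the support of $\chi$ is small enough, then at each $z$ every row and column meets at most one nonzero term. In that case $\xi_\chi\xi_\chi^*$ and $\xi_\chi^*\xi_\chi$ are diagonal, and their $(0,0)$ entries are
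$$\sum_{z'\in\Lambda}\chi(z+z')^2\qquad\text{and}\qquad\sum_{z'\in\mathbb Z^2}\chi(z+z')^2.$$
Partitions of unity on $\Sigma$ and $\mathbb T^2$ now give finite families $\xi_i=\xi_{\chi_i}$ and $\eta_i$ in $\mathcal M$ with $\sum\xi_i\xi_i^*=1$ and $\sum\eta_i^*\eta_i=1$.

Thus $Q=(\xi_i^*\xi_j)$ is a projection in some $M_J(\mathcal D)$. The maps $\xi\mapsto(\xi_i^*\xi)$ and $T\mapsto(\xi_i^*T\xi_j)$ identify $\mathcal M$ with $Q\mathcal D^J$ and $\mathcal E$ with $QM_J(\mathcal D)Q$. Put $M=QD^J$. The family $\eta_i$ shows that $M$ is full, and
$$\dim M=\sum_i\int_{\mathbb R^2}\chi_i^2=d.$$

By (8), the formula $\nabla^v_W\xi=P'_W\xi-\xi P_W$ preserves $\mathcal M$. It defines a connection with curvature (1), which is compatible because $P_W$ and $P'_W$ are formally skew-adjoint. It differs from $Q\delta_W$ by an element of $\mathcal E$, so it extends to $M$.

**Step 5: the endomorphisms.** By (9), $\mathsf D_Z=2\pi ip/d$ on the $p$th diagonal $\mathcal E_p$ of $\mathcal E$. Since $\mathcal E$ is dense in $E$, (E1) follows, and $\mathcal E_p$ is dense in $E_p$.

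An element $T\in\mathcal E_p$ is determined by the entry $T(z)_{0,-p}$. This entry is an arbitrary smooth section of a Hermitian line bundle over $\Sigma$, and $TT^*=|T|^2$. The operators $\mathsf D_X,\mathsf D_Y$ form a connection on this bundle with curvature $c\mathsf D_Z=2\pi icp/d$, so its degree is $\pm cp$. Convergence in $E$ implies uniform convergence of these sections with all covariant derivatives. Hence $E_p=\mathcal E_p$.

For $p=0$ we get $C^\infty(\Sigma)$ with the stated derivations. The trace on it is translation invariant and has mass $d$, which proves (E2). A function $f\in E_0$ acts on $E_p$ by $f(z)$ on the left and by $f(z-p\ell(h))$ on the right. A partition of unity supplies the elements $u_l$. This proves (E3). ∎

Fix one $M_v$ for each admissible $v$. Note that $\operatorname{ch}M_v=v$. For a Hermitian vector bundle $V$ on $\Sigma$, put
$$M_v(V)=\Gamma(V)\otimes_{E_0}M_v.$$

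## 4. Classification of modules

**Lemma 4.1.** *Modules with the same class in $K_0(\bar D)$ are isomorphic.*

*Proof.* If $1,\mu,\nu$ are rationally independent, then $\bar D$ has stable rank one [AAF+]. Stable rank one implies cancellation.

Otherwise, choose a primitive $\kappa\in\mathbb Z^2$ such that $\kappa\cdot\theta$ is rational, with reduced denominator $q$. Then $\zeta=e(q\kappa\cdot z)$ is a central unitary of $\bar D$. Let $\mathcal B$ be the quotient of $\bar D$ by the closed ideal generated by $\zeta-1$.

The set $K=\{\zeta=1\}\subset\mathbb T^2$ consists of $q$ circles, which translation by $\theta$ permutes cyclically. The circle action generated by $\delta_Z$ descends to $\mathcal B$, with fixed algebra $C(K)$. Line bundles on $K$ are trivial, so $\mathcal B$ contains a unitary of degree one. Thus $\mathcal B\cong C(K)\rtimes_\theta\mathbb Z$, which is Morita equivalent to a rotation algebra. We need two consequences:

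* (i) finitely generated projective $\mathcal B$-modules satisfy cancellation;
* (ii) for each such module $P\ne0$, the map $\pi_0\operatorname{Aut}P\to K_1(\mathcal B)$ is bijective.

An irrational rotation algebra is simple and has stable rank one [Pu], and so the same holds for $\operatorname{End}P$. This gives (i). It also gives (ii), because $GL_1/GL_1^0\cong K_1$ for unital $C^*$-algebras of stable rank one [R1, Theorem 2.10].

A rational rotation algebra is Morita equivalent to $C(\mathbb T^2)$. Bundles on $\mathbb T^2$ are classified by rank and degree, which gives (i). Since $SL_j(\mathbb C)$ is 2-connected, the determinant identifies $\pi_0\operatorname{Aut}P$ with $[\mathbb T^2,\mathbb C^*]=K^1(\mathbb T^2)$. This gives (ii).

Some one-parameter subgroup $\gamma_t$ of the Heisenberg group satisfies $\gamma_t(\zeta)=e(t)\zeta$. Let $\rho$ be the automorphism of $\mathcal B$ induced by $\gamma_1$. Sending $\Phi$ to the image of the path $\gamma_t(\Phi)$ gives a map
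$$\bar D\to\{f\in C([0,1],\mathcal B):f(1)=\rho(f(0))\}.$$
This map is $C(\mathbb T)$-linear and bijective on each fibre, so it is an isomorphism.

By clutching, a projective module over this mapping torus is a pair $(P,\phi)$, where $\phi:\rho_*P\to P$ is an isomorphism. Two pairs give isomorphic modules exactly when there is an isomorphism $w:P\to P'$ such that $w\phi$ and $\phi'\rho_*(w)$ are homotopic through isomorphisms.

Suppose that $(P,\phi)$ and $(P',\phi')$ become isomorphic after adding $(\mathcal B^j,1)$. By (i) we may take $P'=P$. Let $w\in\operatorname{Aut}(P\oplus\mathcal B^j)$ realize the stable isomorphism. By (ii), $w$ is homotopic to $w_0\oplus1$ for some $w_0\in\operatorname{Aut}P$. Then $(w_0\phi)^{-1}\phi'\rho_*(w_0)$ has trivial $K_1$-class, so by (ii) it is homotopic to the identity. Hence the original modules are isomorphic. ∎

**Proposition 4.2.** *Every class of positive dimension in $K_0(\bar D)$ is represented by a module. Every module is isomorphic to some $M_v(V)$. The data*
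$$v,\qquad n=\operatorname{rank}V,\qquad m=\deg V \bmod c$$
*form a complete isomorphism invariant, and $\operatorname{ch}M_v(V)=nv$.*

*Proof.* Fix $v$. The completion $\bar E$ is Morita equivalent to $\bar D$. By (E1)–(E3), it carries a circle action and is generated by its spectral subspaces of degrees $0$ and $1$. It is therefore the crossed product of $C(\Sigma)$ by the bimodule $\bar E_1$ [AEE, Theorem 3.1]. The associated exact sequence [Pi, Theorem 4.9] contains
$$K^0(\Sigma)\xrightarrow{\,1-[\bar E_1]\,}K^0(\Sigma)\longrightarrow K_0(\bar E)\longrightarrow K^1(\Sigma).$$
By (E3), $[\bar E_1]$ acts on rank and degree by $(n,m)\mapsto(n,m\pm cn)$. We obtain an exact sequence
$$0\to\mathbb Z\oplus\mathbb Z/c\xrightarrow{\ \iota_v\ }K_0(\bar D)\to\mathbb Z^2,\qquad \iota_v(\operatorname{rank}V,\deg V)=[M_v(V)]. \tag{10}$$
Since ch kills torsion, $\operatorname{ch}\iota_v(n,m)=nv$.

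By (10), $K_0(\bar D)$ has rank at most three. The image of ch contains all admissible vectors. These generate $\mathbb Z^3$, since they include $(0,0,1)$, $(1,0,r)$ and $(0,1,r)$ for large $r$. Hence the kernel of ch is torsion and its image lies in $\mathbb Q^3$.

Let $\mathbf x$ be a class of positive dimension. Then $\operatorname{ch}\mathbf x$ is a positive rational multiple of a unique admissible $v$. Thus a nonzero multiple of $\mathbf x$ is a multiple of $[M_v]$. As $\mathbb Z^2$ is torsion-free, (10) gives $\mathbf x=\iota_v(n,m)$ for a unique pair $(n,m)$, and $n>0$. Bundles of every positive rank and every degree exist on $\Sigma$. Lemma 4.1 finishes the proof. ∎

## 5. Proof of Theorem A

Fix $v$. A *triple* $A$ on a Hermitian bundle $V\to\Sigma$ consists of a unitary connection and a skew-adjoint endomorphism $A_Z$. We write $A_X,A_Y$ for the covariant derivatives along $-\partial_y,-\partial_x$. Orient $\Sigma$ so that
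$$2\pi i\deg V=\int_\Sigma\operatorname{tr}[A_X,A_Y]\,dz.$$
Put $\Theta_A(W,W')=[A_W,A_{W'}]-A_{[W,W']}$. By (E2),
$$\nabla^A_W=A_W\otimes1+1\otimes\nabla^v_W$$
is a connection on $M_v(V)$. Its curvature is $\Theta_A\otimes1$ plus the scalar form (1).

Call $A$ *flat* if $\Theta_A=0$. This means that $A_Z$ is parallel and $[A_X,A_Y]=cA_Z$. A flat triple is an orthogonal sum of pieces on which
$$A_Z=\frac{2\pi is}{cd},\qquad [A_X,A_Y]=\frac{2\pi is}{d}.$$
Here the *slope* $s$ is the degree of the piece divided by its rank. Call $A$ *reduced* if all its slopes lie in $[0,c)$.

Every bundle on $\Sigma$ is a sum of line bundles, and every line bundle has a connection of constant curvature. So every $V$ carries a flat triple. By Proposition 4.2, every module therefore carries a connection satisfying (1). Together with (4), this proves part 1 of Theorem A.

**Lemma 5.1.** *Every minimizer on a module $\Xi$ with $\operatorname{ch}\Xi=nv$ is unitarily equivalent to $\nabla^A$ for a reduced flat triple $A$.*

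*Proof.* Let $F=\operatorname{Hom}(M_v,\Xi)$. Both connections have curvature (1), so the operators $\mathsf D_W$ on $F$ satisfy the Heisenberg relations. In particular they commute with $\beta_t$. Since $M_v$ is full, there are finitely many $f_i\in F$ with $\sum f_if_i^*=1$.

Put $w=\sum\beta_d(f_i)f_i^*$. As $\beta_d$ is the identity on $E$, the element $w$ is unitary and $\beta_d(f)=wf$ for all $f\in F$. It is parallel because $\beta_d$ commutes with each $\mathsf D_W$. By Lemma 2.1(b), $w$ has finite spectrum and parallel spectral projections. Treating the resulting summands separately, we may assume that $w=e(s/c)$ for a real number $s\in[0,c)$.

Now $e(-st/cd)\beta_t$ has period $d$ on $F$. Hence $f_i=\sum_pf_{i,p}$, a rapidly convergent series, where $f_{i,p}$ lies in
$$F_p=\{f\in F:\mathsf D_Zf=2\pi i(p+s/c)f/d\}.$$
Averaging $\sum f_if_i^*=1$ over the flow gives $\sum_{i,p}f_{i,p}f_{i,p}^*=1$. Some finite partial sum $S$ is therefore invertible, and $\mathsf D_ZS=0$.

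For each term of $S$, take $u_l\in E_{-p}$ as in (E3). The elements $S^{-1/2}f_{i,p}u_l$ form a finite family $\varphi_j\in F_0$ with $\sum\varphi_j\varphi_j^*=1$. The projection $(\varphi_i^*\varphi_j)$ has entries in $C^\infty(\Sigma)$, and it identifies $F_0$ with $\Gamma(V)$ for a Hermitian bundle $V$.

The operators $A_W=\mathsf D_W|_{F_0}$ form a flat triple of slope $s$. The map $f\otimes\xi\mapsto f\xi$ from $M_v(V)$ to $\Xi$ preserves inner products and intertwines the connections. It is onto because $\sum\varphi_j\varphi_j^*=1$. ∎

**Lemma 5.2.** *Let $A,A'$ be reduced flat triples on $V,V'$. The parallel elements of $H=\operatorname{Hom}(M_v(V),M_v(V'))$ are exactly the parallel bundle maps $V\to V'$. There is a constant $C$ such that each $T\in H$ admits a parallel $T_0$ with*
$$\|T-T_0\|_2^2\le C\sum_W\|\mathsf D_WT\|_2^2.$$

*Proof.* It suffices to treat pieces of slopes $s$ and $s'$. We have
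$$H=\Gamma(V')\otimes_{E_0}E\otimes_{E_0}\Gamma(V^*).$$
The subspaces coming from the $E_p$ are mutually orthogonal, are preserved by each $\mathsf D_W$, and have dense span. On the $p$th subspace,
$$\mathsf D_Z=2\pi i(s'-s+cp)/cd.$$
Since $|s'-s|<c$, this vanishes only if $p=0$ and $s=s'$. The other eigenvalues are bounded away from zero, which gives the estimate on their eigenspaces.

When $s=s'$, the kernel of $\mathsf D_Z$ is $\Gamma(\operatorname{Hom}(V,V'))$, with its usual connection and $L^2$ norm. There the estimate is the Poincaré inequality on the compact surface $\Sigma$. ∎

By these lemmas and Proposition 4.2, $\mathfrak M(\Xi)$ is in bijection with the isomorphism classes of reduced flat triples of rank $n$ and degree congruent to $m$ modulo $c$.

We now use the classical description of connections with central curvature (cf. [AB, §6]). Pull a flat triple of slope $s$ back to $\mathbb R^2$. It becomes a sum of copies of the line bundle with curvature $2\pi is/d$, uniquely up to a constant unitary. Lifts of two generators of $\Lambda$ to this line bundle, preserving its connection, have commutator $e(\pm s)$. So the triple is equivalent to a pair of unitary matrices with $U_1U_2=e(\mp s)U_2U_1$, up to conjugation.

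The irreducible pairs are scalar multiples of the clock and shift matrices of size $q_s$. They are classified by the scalars $(U_1^{q_s},U_2^{q_s})\in\mathbb T^2$, and their bundles have degree $p_s$. Adding imaginary constants to $A_X,A_Y$ multiplies $U_1,U_2$ by arbitrary phases. Unique decomposition into irreducibles now gives (2) as a bijection.

To prove continuity, fix $(n_s)$, one triple of that type, and a unitary identification of its module with $\Xi$. Adding constants on each irreducible summand gives a continuous map from $\mathbb R^{2\sum n_s}$ to $\mathfrak M(\Xi)$. This map factors through the quotient map onto $\prod_s\operatorname{Sym}^{n_s}(\mathbb T^2)$. Thus our bijection from the compact right side of (2) to $\mathfrak M(\Xi)$ is continuous. It remains to show that $\mathfrak M(\Xi)$ is Hausdorff.

Let $\nabla,\nabla'$ be inequivalent minimizers, and let $T_0:(\Xi,\nabla)\to(\Xi,\nabla')$ be parallel. If $T_0^*T_0$ were invertible, the polar part of $T_0$ would be a parallel isometry. It would be unitary because $\tau$ is a faithful trace, contradicting inequivalence.

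So, by Lemma 2.1(b), $T_0$ annihilates a nonzero parallel projection $Q_0$. By Lemma 5.2, $Q_0$ comes from a subbundle, so $\tau(Q_0)\ge d$. For every unitary $u$ we get
$$\|u-T_0\|_2^2\ge\|uQ_0\|_2^2\ge d.$$
Lemma 5.2 therefore gives $\sum_W\|\nabla'_W-u\nabla_Wu^*\|_2^2\ge d/C$ for all $u$. The $L^2$ distance between gauge orbits is thus a continuous metric on $\mathfrak M(\Xi)$, which is therefore Hausdorff. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

The operator curl in (3) is symmetric. So $\nabla$ is critical exactly when $\operatorname{curl}B=0$, that is,
$$\mathsf D_2B_3=\mathsf D_3B_2,\qquad \mathsf D_1B_3=\mathsf D_3B_1,\qquad \mathsf D_1B_2-\mathsf D_2B_1=cB_3. \tag{11}$$
A split connection has parallel curvature and $B_3=0$, so it is critical. The implications $1\Rightarrow2\Rightarrow3$ are immediate.

The Jacobi identity gives $\sum_i\mathsf D_iB_i=0$. We also have
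$$[\mathsf D_2,\mathsf D_3]=\operatorname{ad}B_1,\qquad[\mathsf D_3,\mathsf D_1]=\operatorname{ad}B_2,\qquad[\mathsf D_1,\mathsf D_2]=c\mathsf D_3+\operatorname{ad}B_3.$$
At a critical point these identities yield
$$\sum_i\mathsf D_i^2B_3=\sum_i\mathsf D_i\mathsf D_3B_i=[\mathsf D_1,\mathsf D_3]B_1+[\mathsf D_2,\mathsf D_3]B_2=2[B_1,B_2]. \tag{12}$$
Put $I=(B_3,[B_1,B_2])$. This number is invariant under cyclic permutations of the indices. Pairing (12) with $B_3$ gives
$$2I=-\sum_i\|\mathsf D_iB_3\|_2^2\le0. \tag{13}$$

Suppose $I=0$, as is the case if any two of the $B_i$ commute. Then $B_3$ is parallel by (13). Pairing the last equation in (11) with $B_3$ gives $c\|B_3\|_2^2=0$. Consequently
$$\mathsf D_3B_1=\mathsf D_3B_2=0,\qquad \mathsf D_1B_2=\mathsf D_2B_1,\qquad \mathsf D_1B_1=-\mathsf D_2B_2.$$
It follows that
$$(\mathsf D_1^2+\mathsf D_2^2)B_1=-[\mathsf D_1,\mathsf D_2]B_2=0,\qquad(\mathsf D_1^2+\mathsf D_2^2)B_2=[\mathsf D_1,\mathsf D_2]B_1=0.$$
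So $B_1$ and $B_2$ are parallel, and they commute by (12). By Lemma 2.1(b) they have finitely many joint spectral projections, all parallel. On the range of each one, the curvature is scalar and $B_3=0$. By (4) each restriction is a minimizer, so $\nabla$ is split.

At a non-split critical point we therefore have $I<0$. By (3) and (11),
$$\mathrm{YM}(\nabla+tB)=\mathrm{YM}(\nabla)+6It^2+t^4\|B\times B\|_2^2.$$
Thus the Hessian is negative in the direction $B$.

Finally, the scalars in (1) determine $v$, because $r/d=1-2\mu a/d-2\nu b/d$. The joint spectral decomposition is therefore the unique decomposition of a split connection into minimizers with distinct admissible vectors. By Proposition 4.2 and Lemma 4.1, every decomposition of $[\Xi]$ of the stated kind is realized by an orthogonal decomposition of $\Xi$. This gives the bijection. ∎

## 7. Proof of Theorem C

We use two results about unitary connections on a bundle over a closed Riemannian 3-manifold.

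* **Råde [Rå].** For each $H^1$ initial connection, the Yang–Mills heat flow has a unique global solution. The solution converges in $H^1$ to a Yang–Mills connection. On the set of initial connections whose limit is flat, the limit depends continuously on the initial connection in $H^1$.
* **Regularity [We, Theorem 9.4].** Every weak Yang–Mills connection of class $H^1$ becomes smooth after a gauge transformation of class $H^2$. Such a transformation is continuous.

Let $\Xi=M_v(V)$ with $\operatorname{rank}V\ge2$. Take a principal $\mathbb R/d\mathbb Z$-bundle $\mathcal N\to\Sigma$ of Euler number $\pm c$, with a connection of constant curvature. Let $X,Y$ be the horizontal lifts of $-\partial_y,-\partial_x$, and let $Z$ generate the circle action. Choose the sign so that $[X,Y]=cZ$, and declare $X,Y,Z$ orthonormal.

Triples on $V$ are the same as circle-invariant connections on the pullback of $V$ to $\mathcal N$. The covariant derivative along $Z$ is $\mathcal L+A_Z$, where $\mathcal L$ generates the circle action on sections. The fields $X,Y,Z$ are divergence-free, so the Yang–Mills equations on $\mathcal N$ are (11). Adding the scalar form (1) to the curvature does not affect (11). Hence a triple $A$ is Yang–Mills on $\mathcal N$ exactly when $\nabla^A$ is critical.

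**Claim.** *There is a smooth Yang–Mills triple on $V$ that is not flat.*

Start the heat flow at a smooth triple $A$. By uniqueness the solution is circle-invariant, and so is its limit $A^\infty$.

We first replace $A^\infty$ by a smooth triple. Choose a gauge transformation $g$ making it smooth on $\mathcal N$. Invariance gives $\mathsf D_WA_Z^\infty=\Theta_{A^\infty}(W,Z)$ for all $W$. In the new gauge, $gA_Z^\infty g^{-1}$ thus has smooth covariant derivative for a smooth connection, and so it is smooth. It follows that $g\mathcal Lg^{-1}$ has smooth coefficients.

The circle action transported by $g$ is therefore smooth, and it preserves the smooth connection. Its quotient bundle is continuously isomorphic to $V$, hence smoothly isomorphic to $V$. We obtain a smooth Yang–Mills triple on $V$ with the same $|\Theta|$ and $|A_Z|$ as $A^\infty$.

Suppose the claim is false. Then every limit $A^\infty$ is flat. By Råde's theorem,
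$$A\longmapsto\int_\Sigma|A^\infty_Z|^2\,dz$$
is continuous on the affine space of smooth triples. It takes only countably many values, because slopes are rational. It is therefore constant.

On the other hand, for each integer $j$ we can write $V$ as a sum of line bundles of degrees $j,\ \deg V-j,\ 0,\dots,0$. The corresponding flat triple is fixed by the flow, and the function takes the value
$$\frac{4\pi^2}{c^2d}\big(j^2+(\deg V-j)^2\big)$$
on it. This depends on $j$, a contradiction. The claim follows.

Let $A$ be as in the claim, and suppose $\nabla^A$ were split. Then $\Theta_A(X,Y)=0$, and $\Theta_A(W,Z)=\mathsf D_WA_Z$ is parallel. Integration by parts gives
$$\|\mathsf D_WA_Z\|_2^2=-(A_Z,\mathsf D_W^2A_Z)=0.$$
So $A$ would be flat. Hence $\nabla^A$ is a non-split critical point, which proves the first assertion.

Now let $(\mu,\nu)\notin\mathbb Q^2$ and let $\Xi$ be any module. The group $\mathbb Z+2\mu\mathbb Z+2\nu\mathbb Z$ is dense in $\mathbb R$. So there are admissible vectors $v'=(a',b',r')$ with $d(v')$ arbitrarily small. Take $d(v')<\min(1,\tfrac12\dim\Xi)$, which forces $(a',b')\neq(0,0)$.

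The class $[\Xi]-2[M_{v'}]$ has positive dimension. By §4, $\Xi\cong M_{v'}^{\oplus2}\oplus\Xi'$ for some module $\Xi'$. Take a non-split critical point on $M_{v'}^{\oplus2}$ and a minimizer on $\Xi'$. Their direct sum is critical and has $\Theta(X,Y)\ne0$, so it is non-split. By Theorem A its energy is at least $8\pi^2/d(v')$, which is arbitrarily large. ∎

## 8. Proof of Corollary D

The module $\Xi_{\rm Ab}$ consists of functions on $\mathbb R\times\mathbb T$. Lee's connection, in the conventions of [KLP, §2], is
$$\nabla^0_X=-\partial_y+\frac{\pi icx^2}{2\mu},\qquad\nabla^0_Y=-\partial_x,\qquad\nabla^0_Z=\frac{\pi ix}{\mu}.$$
Its only nonzero curvature component is the scalar $\Theta(Y,Z)$, of modulus $\pi/\mu$. Since $\dim\Xi_{\rm Ab}=2\mu$, we get $|a_\Xi|=1$ and $b_\Xi=0$. Hence $n=1$.

By Theorem A, the minimum is $2\pi^2/\mu$ and the moduli space is $\mathbb T^2$. By §5, every minimizer is gauge equivalent to $\nabla^0+(it_1,it_2,0)$ for some real $t_1,t_2$.

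Kang's Grassmann connection is $\nabla^G_W\xi=R\,\delta_W\langle R,\xi\rangle$. Here $R\langle R,\xi\rangle=\xi$, and $R$ is supported in a strip of width less than one in $x$. Compatibility of $\nabla^0$ gives
$$\nabla^G_W\xi-\nabla^0_W\xi=R\langle\nabla^0_WR,\xi\rangle.$$
The function $\nabla_W^0R$ is supported in the same strip, which is disjoint from its nonzero integer translates. So only the term $p=0$ survives in the formula for the endomorphism-valued inner product [Ka, §1]. The difference above is therefore a multiplication operator.

Kang's family thus consists exactly of the connections $\nabla^0+\alpha$ whose components $\alpha_W$ are multiplication-type endomorphisms. In particular it contains a representative of every minimizer.

Conversely, the curvature components of any member of this family are multiplication operators, so they commute. At a critical point they are parallel and $B_3=0$, by Theorem B. On multiplication operators $\mathsf D_X=-\partial_y$ and $\mathsf D_Y=-\partial_x$, so the curvature is scalar. By (4) the connection is a minimizer. The last assertion of the corollary follows from Theorems B and C. ∎

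**Remark.** Corollary D corrects the remark after the main theorem of [Ka], which says that those critical points are not minima. It agrees with Lee's minimality theorem. It contradicts [KLP, Theorem 5.1], which asserts that some connection has smaller energy than $\nabla^0$. That competitor is obtained by adding multiplication by $i\cos(\alpha\pi x/\mu)$, with $\alpha$ real, to $\nabla^0_Z$. This operator is a module endomorphism only when $\alpha$ is an integer, and then (4) shows that the energy does not decrease.
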